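\documentclass[12pt]{amsart}
\usepackage[scale=.84]{geometry}
\usepackage{amsmath,amssymb,bbm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathbbm{e}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hW}{\hat{W}}
\newcommand{\eps}{\varepsilon}

\title[Ancestral lineages for arbitrary branching mechanisms]{Almost sure behaviour of ancestral lineages in general continuous-state branching populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the infinite population attached to a continuous-state branching process with an arbitrary non-linear branching mechanism $\Psi$. We describe the almost sure behaviour of its ancestral lineages in the remote past. They admit a deterministic renormalisation with a finite positive limit if and only if $\Psi'(0+)>0$ or $\Psi'(\infty)<0$. The limit is then an inverse subordinator, the convergence is locally uniform with no exceptional individuals, and the mean square error is computed exactly. In all other cases, which include every critical population, the lineages merge and keep oscillating. We give exact integral tests for both their upper and their lower envelopes, with no moment, regular variation or extinction assumption. After an explicit change of time, the upper test is the same for all these mechanisms, and it yields a general law of the iterated logarithm. The proofs rest on a family of reversed martingales and on a comparison with the Feller diffusion.
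\end{abstract}

\maketitle

\section{Introduction}

Bertoin and Le Gall \cite{BLG} represented the genealogy of a continuous-state branching process (CSBP) by a flow of subordinators $(X_{s,t}(x),\,s\le t,\,x\ge0)$. Individuals are points of the half-line, and those lying in $[0,x]$ at time $s$ beget the interval $[0,X_{s,t}(x)]$ at time $t$. Inverting the flow gives the position $\hX_t(x)$, at time $-t$, of the ancestor of the individual $x$ living at time $0$. The process $(\hX_t(x),t\ge0)$ is the \emph{ancestral lineage} of $x$. It is the dual of the CSBP in the sense of Siegmund \cite{Siegmund}.

Foucart, Ma and Mallein \cite{FMM} found the semigroup of the lineages, decided when they are recurrent, and described their coalescences. For the dual of a discrete Markov branching process, limit theorems are due to Pakes \cite{Pakes}. The work closest to ours is that of Foucart and M\"ohle \cite[Theorem 3.1]{FM}. Writing $v_t$ for the Laplace exponent of $X_{0,t}$, they proved that in a \emph{subcritical} population $v_t(\lambda)\hX_t(x)$ converges almost surely to an inverse subordinator, at every $x$ where the limit is continuous. Their argument uses the regular variation of an invariant function and requires $\Psi'(0+)>0$. It gives no rate of convergence.

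The purpose of this article is to treat every branching mechanism. The behaviour of the lineages turns out to be governed by the clock
\[
\tau(t)=\log\frac{\phi(\lambda)}{\phi(v_t(\lambda))},\qquad\text{where }\phi(u)=\frac{\Psi(u)}{u}.
\]
If $\tau$ is bounded, the renormalised lineages converge. This covers the subcritical case, in which we strengthen the theorem of \cite{FM} to a locally uniform convergence with a sharp rate. It also covers a class of supercritical mechanisms. If $\tau$ is unbounded, no renormalisation exists, and the convergence theorem is replaced by two integral tests, one for each envelope. For instance, every critical population satisfies
\[
\limsup_{t\to\infty}\frac{v_t(\lambda)\hX_t(x)}{\log\tau(t)}=1\quad\text{for all }x>0,\text{ almost surely.}
\]

For $\Psi(u)=u^2$, a lineage is a multiple of the squared modulus of a planar Brownian motion. Our tests then reduce to the classical ones of Kolmogorov's type \cite{Erdos,DE} and of Spitzer \cite{Spitzer}. For stable mechanisms a lineage is self-similar, and the envelopes of positive self-similar Markov processes have been studied by Chaumont and Pardo \cite{CP} and Pardo \cite{Pardo}. A general lineage is neither a diffusion nor self-similar, and we know of no earlier result on its envelopes.

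Several of our tools are borrowed. The invariance of the exponential laws and the Poisson sampling of individuals come from \cite{FMM}, and the limit exponent in the subcritical case is that of \cite{FM}. The discretisation of time in the upper test goes back to Erd\H{o}s \cite{Erdos}. The convergent half of the lower test uses mixtures of martingales, in the spirit of Robbins and Siegmund \cite{RS}. What allows these methods to work for all $\Psi$ at once is the concavity of $\phi$ and the monotonicity of $|\Psi|$; see Lemmas \ref{lem:feller} and \ref{lem:kernel}.

The paper is structured as follows. Section \ref{sec:background} collects the facts we need about the flow and its inverse. The results are stated and illustrated in Section \ref{sec:results}, and Section \ref{sec:proofs} contains the proofs.

\section{Background on CSBPs and the inverse flow}\label{sec:background}

A branching mechanism is a function of the form
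\[
\Psi(u)=\frac{\sigma^2}{2}u^2-\beta u+\int_0^\infty\big(e^{-ux}-1+ux\mathbbm{1}_{\{x\le1\}}\big)\pi(\dd x),\qquad u\ge0,
\]
with $\sigma\ge0$, $\beta\in\mathbb{R}$ and $\int_0^\infty(1\wedge x^2)\pi(\dd x)<\infty$. Our only assumption is that $\Psi$ is not linear. It is subcritical, critical or supercritical according as $\Psi'(0+)$ is positive, zero or in $[-\infty,0)$. Explosion is allowed. For $\theta>0$, let $v_t(\theta)$ solve
\begin{equation}\label{eq:ode}
\partial_tv_t(\theta)=-\Psi(v_t(\theta)),\qquad v_0(\theta)=\theta.
\end{equation}
Then $v_{t+s}=v_t\circ v_s$, and $\partial_\theta v_t(\theta)=\Psi(v_t(\theta))/\Psi(\theta)$ whenever $\Psi(\theta)\neq0$. For $t>0$, the function $v_t$ is bounded if and only if Grey's condition \cite{Grey} holds:
\begin{equation}\label{eq:grey}
\Psi\text{ is eventually positive and }\int^\infty\frac{\dd u}{\Psi(u)}<\infty.
\end{equation}
See \cite[Chapter 3]{Li} for these facts.

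The flow of \cite{BLG} has three defining properties.
\begin{enumerate}
\item Each $X_{s,t}$ is a subordinator, possibly killed (that is, sent to $\infty$), with Laplace exponent $v_{t-s}$.
\item For each $t$, the families $(X_{r,s},r\le s\le t)$ and $(X_{r,s},t\le r\le s)$ are independent.
\item For $r\le s\le t$, one has $X_{r,t}=X_{s,t}\circ X_{r,s}$ a.s.
\end{enumerate}
The inverse flow is given by
\[
\hX_{s,t}(x):=\inf\{y\ge0:X_{-t,-s}(y)>x\},\qquad \hX_t:=\hX_{0,t}.
\]
We use the following facts from \cite[Section 3]{FMM}. For $r\le s\le t$,
\begin{equation}\label{eq:cocycle}
\hX_{r,t}=\hX_{s,t}\circ\hX_{r,s}\quad\text{a.s.}
\end{equation}
For $x\in(0,\infty)$, one has $\hX_t(x)\in(0,\infty)$ a.s., and $(\hX_t(x),t\ge0)$ is a Markov process whose semigroup extends to a Feller semigroup on $[0,\infty]$.

Since we consider all times and all individuals simultaneously, we must choose a version. For rational $q>0$, let $(\hX^*_t(q),t\ge0)$ be a c\`adl\`ag modification of the lineage of $q$. From now on $\hX_t(x)$ stands for $\inf\{\hX_t^*(q):q\in\mathbb{Q},\,q>x\}$. At any fixed time, this almost surely changes nothing. The new version is jointly measurable and, almost surely,
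\begin{equation}\label{eq:sandwich}
\hX_t^*(q)\le\hX_t(x)\le\hX_t^*(q')\quad\text{for all }t\ge0,\text{ all }x\text{ and all rationals }0<q\le x<q'.
\end{equation}

We end this section with the clock. The function $\phi(u):=\Psi(u)/u$ is smooth on $(0,\infty)$, with
\[
\phi'(u)=\frac{\sigma^2}{2}+\int_0^\infty\pi(\dd x)\int_0^xye^{-uy}\,\dd y .
\]
Hence $\phi$ is \emph{strictly increasing and concave}. Let $\rho:=\inf\{u>0:\Psi(u)>0\}\in[0,\infty]$. Put $I:=(\rho,\infty)$ if $\rho<\infty$, and $I:=(0,\infty)$ if $\rho=\infty$. On $I$ the function $\Psi$ does not vanish and, by convexity of $\Psi$, the function $|\Psi|$ is non-decreasing. Throughout the paper we fix $\lambda\in I$ and write
\[
\lambda_t:=v_t(\lambda).
\]
The function $t\mapsto\lambda_t$ stays in $I$ and tends monotonically to $\rho$. By considering separately the cases $\Psi>0$ and $\Psi<0$ on $I$, one sees that
\begin{equation}\label{eq:monotone}
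t\mapsto|\phi(r\lambda_t)|\ \text{ is strictly decreasing for every }r\ge1.
\end{equation}
By \eqref{eq:ode},
\[
\tau(t):=\log\frac{\phi(\lambda)}{\phi(\lambda_t)}=\int_0^t\lambda_s\phi'(\lambda_s)\,\dd s .
\]
Thus $\tau$ is continuous and strictly increasing. It is bounded if and only if $b\ne0$, where
\[
b:=\lim_{t\to\infty}\phi(\lambda_t)=\begin{cases}\Psi'(0+)&\text{if }\rho=0,\\ 0&\text{if }0<\rho<\infty,\\ \Psi'(\infty)&\text{if }\rho=\infty.\end{cases}
\]
So $b\neq0$ in exactly two situations: $\Psi'(0+)>0$, or $\Psi'(\infty)<0$. In the second one, $-\Psi$ is the Laplace exponent of a subordinator with positive drift.

\section{Results}\label{sec:results}

Let $\ee$ be an exponential random variable with parameter $\lambda$, independent of the flow. When $b\ne0$, set
\[
\kappa_\lambda(\theta):=\exp\Big(-b\int_\theta^\lambda\frac{\dd u}{\Psi(u)}\Big),\qquad \delta_t:=1-\frac{b}{\phi(\lambda_t)} .
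\]
Note that $\delta_t$ decreases to $0$. Our first theorem identifies the mechanisms for which the lineages can be renormalised.

\begin{theorem}\label{thm:main}
Let $\Psi$ be any non-linear branching mechanism.
\begin{itemize}
\item[i)] Assume $b\neq0$. There is a process $\hW^\lambda$, distributed as the right-continuous inverse of a possibly killed subordinator with Laplace exponent $\kappa_\lambda$, such that almost surely
\begin{equation}\label{eq:uniform}
\sup_{0\le x\le A}\big|\lambda_t\hX_t(x)-\hW^\lambda(x)\big|\underset{t\to\infty}{\longrightarrow}0\quad\text{for all }A<\infty .
\end{equation}
Moreover, for every $t\ge0$,
\begin{equation}\label{eq:rate}
2\delta_t=\E\Big[\big|\lambda_t\hX_t(\ee)-\hW^\lambda(\ee)\big|^2\Big]\le\E\Big[\sup_{x\le\ee}\big|\lambda_t\hX_t(x)-\hW^\lambda(x)\big|^2\Big]\le22\,\delta_t .
\end{equation}
\item[ii)] Assume $b=0$. Almost surely, for all $x,y>0$, one has $\hX_t(x)=\hX_t(y)$ for all large $t$. For each $x>0$, the variable $\lambda_t\hX_t(x)$ converges in law to a standard exponential variable. If $f_t(\hX_t(x))$ converges in probability for some deterministic Borel functions $f_t$, then the limit is a.s.\ constant. There are no deterministic $c_t>0$ such that $c_t\hX_t(x)$ converges in probability to a limit in $(0,\infty)$.
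\end{itemize}
\end{theorem}

\begin{remark}
For $b>0$, part i) contains the convergence in \cite[Theorem 3.1]{FM}. The limit is taken left-continuous there and its jump points are excluded. By \eqref{eq:uniform}, convergence holds at these points too, towards the right limit. By \eqref{eq:rate}, the mean square of the supremum in \eqref{eq:uniform} is at most $22e^{\lambda A}\delta_t$. If $b>0$ and $\Psi''(0+)<\infty$, then $\delta_t\sim\Psi''(0+)\lambda_t/(2b)$. For $b<0$ one has $\lambda_t\to\infty$, and \eqref{eq:uniform} gives the speed at which the lineages approach $0$.
\end{remark}

We turn to the case $b=0$. It includes all critical mechanisms, and all supercritical ones with $\Psi'(\infty)\ge0$. We say that a property holds \emph{infinitely often} (i.o.) if it holds for an unbounded set of times $t$.

\begin{theorem}[Upper envelope]\label{thm:upper}
Assume $b=0$. Let $a:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing. Almost surely, for all $x>0$,
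\[
\lambda_t\hX_t(x)>a(t)\ \text{ i.o.}\quad\Longleftrightarrow\quad\int_0^\infty a(t)e^{-a(t)}\,\dd\tau(t)=\infty .
\]
\end{theorem}

The mechanism enters this test only through $\lambda_t$ and the clock. Taking $a=\log\tau+c\log\log\tau$ for large $t$, we find that the integral converges if and only if $c>2$. This gives the following law of the iterated logarithm.

\begin{corollary}\label{cor:lil}
Assume $b=0$. Almost surely, for all $x>0$,
\[
\limsup_{t\to\infty}\frac{\lambda_t\hX_t(x)}{\log\tau(t)}=1\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\lambda_t\hX_t(x)-\log\tau(t)}{\log\log\tau(t)}=2 .
\]
\end{corollary}

\begin{example}\leavevmode
\begin{itemize}
\item[i)] If $\Psi$ is critical and $c:=\Psi''(0+)<\infty$, then $\lambda_t\sim2/(ct)$ and $\tau(t)\sim\log t$. Hence $\limsup\hX_t(x)/(t\log\log t)=c/2$.
\item[ii)] If $\Psi$ is critical and $\phi(u)\sim1/\log\log(1/u)$ as $u\to0$, then $\log(1/\lambda_t)\sim t/\log t$ and $\tau(t)\sim\log\log t$. Hence $\limsup\lambda_t\hX_t(x)/\log\log\log t=1$.
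\item[iii)] If $0<\rho<\infty$, then $\tau(t)\sim\Psi'(\rho)t$. Hence $\limsup\hX_t(x)/\log t=1/\rho$.
\end{itemize}
\end{example}

The lower envelope depends on the mechanism in a finer way. For $t\ge0$ and $R\ge1$, define
\begin{equation}\label{eq:D}
D(t,R):=\int_1^R\frac{r-1}{r\,|\phi(r\lambda_t)|}\,\dd r .
\end{equation}

\begin{theorem}[Lower envelope]\label{thm:lower}
Assume $b=0$. Let $\eps:[0,\infty)\to(0,1/2]$ be continuous and non-increasing, and set
\[
\mathcal{I}(\eps):=\int_0^\infty\Big|1-\frac{\phi(\lambda_t)}{\phi(\lambda_t/\eps(t))}\Big|\,\frac{\dd t}{D(t,1/\eps(t))} .
\]
Almost surely, for all $x>0$,
\[
\lambda_t\hX_t(x)<\eps(t)\ \text{ i.o.}\quad\Longleftrightarrow\quad\mathcal{I}(\eps)=\infty .
\]
\end{theorem}

\begin{example}
For power and Neveu mechanisms, \eqref{eq:ode} can be solved explicitly. The third column below gives the order of magnitude of $D(t,R)$, uniformly in $t\ge1$ and $R\ge2$.
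\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
$\Psi(u)$&$\tau(t)$&$D(t,R)$&$\mathcal{I}(\eps)=\infty$ if and only if\\
\midrule
$u^2$&$\log t+O(1)$&$t\log R$&$\int^\infty\dd t/(t\,|\log\eps(t)|)=\infty$\\
$u^\alpha$, $1<\alpha<2$&$\log t+O(1)$&$tR^{2-\alpha}$&$\int^\infty\eps(t)^{2-\alpha}\,\dd t/t=\infty$\\
$u\log u$&$t$&$R/\log R$&$\int^\infty\eps(t)|\log\eps(t)|\,\dd t=\infty$\\
$-u^\alpha$, $0<\alpha<1$&$\log t+O(1)$&$tR^{2-\alpha}$&$\int^\infty\eps(t)\,\dd t/t=\infty$\\
\bottomrule
\end{tabular}
\end{center}
The first line is Spitzer's test \cite{Spitzer}.
\end{example}

\begin{remark}
Let $\Psi$ be critical and take $\eps(t)=c\lambda_t$ with $0<c\le1/(2\lambda)$. The event in Theorem \ref{thm:lower} is then $\{\hX_t(x)<c\text{ i.o.}\}$. The function $\lambda_tD(t,1/\eps(t))$ is increasing and is at most a constant plus $\int_0^t\lambda_s\dd s$. So $\mathcal{I}(\eps)$ is finite exactly when $\int^\infty\lambda_t\,\dd t<\infty$, that is, when $\int_0u\,\dd u/\Psi(u)<\infty$. We recover the transience criterion of \cite[Section 3]{FMM}.
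\end{remark}

\section{Proofs}\label{sec:proofs}

We begin in Section \ref{sec:exp} with two lemmas, valid for every $\Psi$, on the lineage of the random individual $\ee$. Theorem \ref{thm:main} is derived from them in Sections \ref{sec:conv} and \ref{sec:merge}. The two integral tests are established in Sections \ref{sec:upper} and \ref{sec:lower}.

\subsection{The lineage of an exponential individual}\label{sec:exp}

For $0\le s\le t$, set
\[
Y_t:=\lambda_t\hX_t(\ee),\qquad\xi_{s,t}(y):=\lambda_sX_{-t,-s}(y/\lambda_t),\qquad p_{s,t}:=e^{-(\tau(t)-\tau(s))}.
\]
The process $\xi_{s,t}$ is a subordinator with Laplace exponent
\[
w_{s,t}(r):=v_{t-s}(r\lambda_s)/\lambda_t,\qquad\text{and}\qquad w_{s,t}(1)=1 .
\]
It is independent of $(Y_u,u\le s)$. Let $\hat\xi_{s,t}$ be its right-continuous inverse. By \eqref{eq:cocycle}, almost surely,
\begin{equation}\label{eq:step}
\lambda_t\hX_t(x)=\hat\xi_{s,t}\big(\lambda_s\hX_s(x)\big)\text{ for all }x,\qquad\text{and in particular }Y_t=\hat\xi_{s,t}(Y_s).
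\end{equation}

The first lemma compares $w_{s,t}$ with the exponent of a Feller diffusion run with the same clock. It is an equality when $\pi=0$.

\begin{lemma}\label{lem:feller}
Let $s\le t$, $w=w_{s,t}$ and $p=p_{s,t}$. For all $r>0$,
\begin{equation}\label{eq:feller}
w(r)\ge\frac{r}{p+(1-p)r}.
\end{equation}
Moreover, $w'(1)=p$, $\ -w''(1)\le2(1-p)$ and $2-w(2)\le2(1-p)$.
\end{lemma}

\begin{proof}
Fix $s$ and $r$, and put $r_t:=w_{s,t}(r)$. By \eqref{eq:ode}, $\partial_tr_t=-r_t\big(\phi(r_t\lambda_t)-\phi(\lambda_t)\big)$. Since $\phi$ is concave,
\[
\partial_t\Big(\frac1{r_t}-1\Big)=\frac{\phi(r_t\lambda_t)-\phi(\lambda_t)}{r_t}\le\frac{(r_t-1)\lambda_t\phi'(\lambda_t)}{r_t}=-\Big(\frac1{r_t}-1\Big)\tau'(t).
\]
Therefore $e^{\tau(t)}(1/r_t-1)$ is non-increasing in $t$, which gives \eqref{eq:feller}. Both sides of \eqref{eq:feller} are smooth and they agree at $r=1$. So their first derivatives agree at $1$, and $w''(1)\ge-2p(1-p)$. Finally, $2-w(2)\le2-2/(2-p)\le2(1-p)$.
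\end{proof}

Let $\mathcal{G}_t$ be the completed $\sigma$-field generated by $Y_t$ and $(X_{r,s},r\le s\le-t)$. By \eqref{eq:step}, $\mathcal{G}_t$ decreases with $t$.

\begin{lemma}\label{lem:mart}
Each $Y_t$ is a standard exponential variable. Let $s\le t$, $w=w_{s,t}$ and $p=p_{s,t}$. For all $r>0$ and $a,a'\ge0$,
\begin{align}
\E\big[re^{-(r-1)Y_s}\,\big|\,\mathcal{G}_t\big]&=w(r)e^{-(w(r)-1)Y_t},\label{eq:expmart}\\
\E[Y_s-1\,|\,\mathcal{G}_t]&=p\,(Y_t-1),\label{eq:linmart}\\
\P(Y_s>a,\,Y_t>a')&\le\exp\Big(-\frac{a+a'}{1+\sqrt p}\Big).\label{eq:twopoint}
\end{align}
In particular $\E[(Y_s-Y_t)^2]=2(1-p)$.
\end{lemma}

\begin{proof}
Write $\xi=\xi_{s,t}$. If $Z$ is exponential with parameter $r$ and independent of $\xi$, then $\{\hat\xi(Z)>y\}=\{\xi(y)<Z\}$ a.s. This event has probability $\E[e^{-r\xi(y)}]=e^{-yw(r)}$, so $\hat\xi(Z)$ is exponential with parameter $w(r)$. With $s=0$, $r=1$ and $Z=Y_0=\lambda\ee$, we obtain the first claim.

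Weighting $\P$ by $re^{-(r-1)Y_s}$ makes $Y_s$ exponential with parameter $r$ and leaves it independent of $\xi$. Hence, for bounded Borel $f$,
\[
\E\big[re^{-(r-1)Y_s}f(Y_t)\big]=\int_0^\infty w(r)e^{-w(r)y}f(y)\,\dd y=\E\big[w(r)e^{-(w(r)-1)Y_t}f(Y_t)\big].
\]
The flow before time $-t$ is independent of $(Y_s,Y_t)$, so \eqref{eq:expmart} follows. Taking the right derivative at $r=1$, by dominated convergence, gives \eqref{eq:linmart}. It follows that $Y_s$ and $Y_t$ have covariance $p$, whence the last claim.

Finally, for $r\in(0,1)$,
\[
\P(Y_s>a,Y_t>a')=\E\big[e^{-\max(a,\xi(a'))}\big]\le e^{-(1-r)a}\,\E\big[e^{-r\xi(a')}\big]=e^{-(1-r)a-w(r)a'} .
\]
Choose $r=\sqrt p/(1+\sqrt p)$. Then $1-r=1/(1+\sqrt p)$, and $w(r)\ge1/(1+\sqrt p)$ by \eqref{eq:feller}. This proves \eqref{eq:twopoint}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} i)}\label{sec:conv}

In this section $b\ne0$, so that $I=(0,\infty)$ and $\tau(\infty)<\infty$. By \eqref{eq:linmart}, $e^{-\tau(t)}(Y_t-1)=\E[Y_0-1\,|\,\mathcal{G}_t]$ is a reversed martingale. Consequently $Y_t$ converges in $L^2$, and almost surely along rational times.

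\begin{lemma}\label{lem:uniform}
There is a process $\hW^\lambda$, with the law stated in Theorem \ref{thm:main}, for which \eqref{eq:uniform} holds.
\end{lemma}

\begin{proof}
Until the last paragraph, $t$ is rational. As in \cite{FM}, for $\theta>0$,
\[
\frac{v_t(\theta)}{\lambda_t}=\exp\Big(\int_\lambda^\theta\phi(v_t(u))\frac{\dd u}{\Psi(u)}\Big)\underset{t\to\infty}{\longrightarrow}\kappa_\lambda(\theta),
\]
because $\phi(v_t(u))\to b$ locally uniformly in $u>0$. So $\kappa_\lambda$ is the Laplace exponent of a possibly killed subordinator $W$. Moreover the subordinators $X_{-t,0}(\cdot/\lambda_t)$ converge to $W$ in the sense of finite-dimensional laws on $[0,\infty]$. Let $W^{-1}$ be the right-continuous inverse of $W$.

Since $Y_t$ converges, Fubini's theorem shows that for Lebesgue almost every $x$, the variable $\lambda_t\hX_t(x)$ converges a.s.\ to a finite limit $L(x)$. Choose a countable dense set $Q\subset(0,\infty)$ of such points, none of which is an atom of $W(y)$ for a rational $y$. We have
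\[
\{\lambda_t\hX_t(x)>y\}\subset\{X_{-t,0}(y/\lambda_t)\le x\}\subset\{\lambda_t\hX_t(x)\ge y\}.
\]
Thus, for $x_1,\dots,x_n\in Q$ and rational $y_1,\dots,y_n>0$,
\[
\P\big(L(x_i)>y_i\ \forall i\big)\le\P\big(W(y_i)\le x_i\ \forall i\big)\le\P\big(L(x_i)\ge y_i\ \forall i\big).
\]
The same inequalities hold with $W^{-1}$ in place of $L$. Hence $(L(x),x\in Q)$ and $(W^{-1}(x),x\in Q)$ have the same law. The process $\hW^\lambda(x):=\inf\{L(q):q\in Q,\,q>x\}$ therefore has the law of $W^{-1}$, and it agrees a.s.\ with $L$ on $Q$.

Suppose that \eqref{eq:grey} fails. Then $\kappa_\lambda(\infty)=\infty$; when $b<0$, this follows from $|\Psi(u)|=O(u)$ at infinity. So $W$ is strictly increasing up to its lifetime, and $\hW^\lambda$ is continuous with $\hW^\lambda(0)=0$. The functions $\lambda_t\hX_t$ are non-negative and non-decreasing, and they converge to $\hW^\lambda$ on a dense set. By Dini's second theorem, they converge locally uniformly on $[0,\infty)$.

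Suppose that \eqref{eq:grey} holds. Then $X_{-1,0}$ is a compound Poisson process. Denote its successive values by $0=z_0<z_1<\cdots$, so that $z_k\to\infty$. The function $\hX_1$ is constant on each interval $[z_k,z_{k+1})$. By \eqref{eq:cocycle}, so is $\hX_t$ for every $t\ge1$. Each of these intervals meets $Q$, and only finitely many of them meet $[0,A]$. The convergence is again locally uniform. The limit is right-continuous and equals $L$ on $Q$, so it is $\hW^\lambda$.

It remains to allow real $t$. By the choice of version and the right-continuity of $\hW^\lambda$, the supremum in \eqref{eq:uniform} is at most the supremum of $|\lambda_t\hX^*_t(q)-\hW^\lambda(q)|$ over rational $q\in(0,A+1]$. Each of these terms is right-continuous in $t$. The supremum over real $t>T$ is thus bounded by the one over rational $t>T$, which tends to $0$ as $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rate}
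For $s\le t$,
\[
\E\Big[\sup_{x\le\ee}|\lambda_s\hX_s(x)-\lambda_t\hX_t(x)|^2\Big]\le22(1-p_{s,t}).
\]
\end{lemma}

\begin{proof}
Write $\xi=\xi_{s,t}$, $w=w_{s,t}$ and $\delta=1-p_{s,t}$, and set $S:=\sup_{z<Y_t}|\xi(z)-z|$. Let $y\le Y_s$ and $z=\hat\xi(y)$. Then $z\le Y_t$ and $\xi(z-)\le y\le\xi(z)$. It follows that $y-z\ge-S$. Also $y-z\le S$ if $z<Y_t$, while $y-z\le Y_s-Y_t$ if $z=Y_t$. By \eqref{eq:step}, the supremum in the statement is therefore at most $S^2+(Y_s-Y_t)^2$. In view of Lemma \ref{lem:mart}, it suffices to prove that $\E[S^2]\le20\delta$.

Let $\P^\sharp$ be the Esscher transform of the law of $\xi$ by the mean-one martingale $e^{z-\xi(z)}$. Under $\P^\sharp$, the process $\xi$ is a subordinator with exponent $w(1+\cdot)-1$. By Lemma \ref{lem:feller}, $\xi(1)$ then has mean $1-\delta$ and variance at most $2\delta$. For $S_z:=\sup_{z'\le z}|\xi(z')-z'|$, Doob's inequality gives $\E^\sharp[S_z^2]\le2\delta^2z^2+16\delta z$.

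Let $T_c:=\inf\{z:|\xi(z)-z|>c\}$. If $S>c$, then $T_c<Y_t$, and so $\xi(T_c)\le Y_s$. Since $Y_s$ is standard exponential and independent of $\xi$,
\[
\P(S>c)\le\E\big[e^{-\xi(T_c)};T_c<\infty\big]=\E^\sharp\big[e^{-T_c}\big]\le\int_0^\infty e^{-z}\,\P^\sharp(S_z>c)\,\dd z .
\]
Integrating against $2c\,\dd c$, we obtain $\E[S^2]\le4\delta^2+16\delta\le20\delta$.
\end{proof}

By Lemma \ref{lem:uniform}, the limit of $Y_t$ is $\hW^\lambda(\ee)$. Also $1-p_{s,t}\to\delta_s$ as $t\to\infty$. The equality in \eqref{eq:rate} now follows from the last claim of Lemma \ref{lem:mart} and the convergence in $L^2$. The upper bound follows from Lemma \ref{lem:rate} and Fatou's lemma. This completes the proof of part i).\qed

\subsection{Proof of Theorem \ref{thm:main} ii)}\label{sec:merge}

From now on $b=0$, so that $\tau$ is a bijection of $[0,\infty)$. The first part of the next lemma is obtained by the Poisson sampling of \cite[Section 5]{FMM}, where the merging of lineages is studied in detail. We include the short argument.

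\begin{lemma}\label{lem:merge}\leavevmode
\begin{itemize}
\item[a)] Almost surely, for every $x>0$, one has $\hX_t(x)=\hX_t^*(1)$ for all large $t$.
\item[b)] Let $\mathbb{T}\subset[0,\infty)$ be countable. Any measurable function of $(\hX_t(1),t\in\mathbb{T})$ that is unaffected by changes on bounded sets of times is a.s.\ constant.
\end{itemize}
\end{lemma}

\begin{proof}
a) Let $N$ be an independent Poisson process with rate $\lambda$ and arrival times $\Gamma_1<\Gamma_2<\cdots$, and put $N(\infty)=\infty$. For $z\in(0,1)$,
\[
\E\big[z^{N(X_{-t,0}(y))}\big]=\exp\big(-yv_t(\lambda(1-z))\big).
\]
So $N\circ X_{-t,0}$ is a compound Poisson process with jumps in $\{1,2,\dots,\infty\}$. It jumps at rate $\lambda_t$, and it makes jumps of size one at rate $\lambda v_t'(\lambda)$. Almost surely, $\hX_t(\Gamma_k)$ is its first passage time in $[k,\infty]$. Hence $\hX_t(\Gamma_1)\ne\hX_t(\Gamma_2)$ exactly when its first jump has size one. This has probability $\lambda v_t'(\lambda)/\lambda_t=w_{0,t}'(1)=e^{-\tau(t)}$. By monotonicity and independence, for $0<q<q'$,
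\[
\P\big(\hX_t(q)\ne\hX_t(q')\big)\,\P(\Gamma_1<q,\ \Gamma_2>q')\le e^{-\tau(t)}\underset{t\to\infty}{\longrightarrow}0 .
\]
Thus, almost surely, for all rational $q<q'$ there is an integer $n$ with $\hX^*_n(q)=\hX^*_n(q')$. By \eqref{eq:cocycle} this equality persists at all rational $t\ge n$, and by right-continuity at all real $t\ge n$. We conclude with \eqref{eq:sandwich}.

b) Fix an integer $s$. The argument above applies to the flow $(\hX_{s,s+t},t\ge0)$. Since $\hX_s(1)\in(0,\infty)$, it shows that a.s.
\[
\hX_t(1)=\hX_{s,t}(\hX_s(1))=\hX_{s,t}(1)\quad\text{for all large }t\in\mathbb{T}.
\]
The random variable under consideration is therefore a.s.\ a function of the flow before time $-s$. So it is independent of the flow on $[-s,0]$. As $s$ is arbitrary, it is independent of itself.
\end{proof}

Part a) gives the merging of all lineages. It also gives $\P(\lambda_t\hX_t(x)\neq Y_t)\to0$, hence the convergence in law. A limit in probability of $f_t(\hX_t(x))$ is an almost sure limit along a deterministic sequence of times, so it is constant by a) and b). Finally, if $c_t\hX_t(x)$ converged in probability to a constant in $(0,\infty)$, then so would $(c_t/\lambda_t)Y_t$. This is impossible, since $(c_t/\lambda_t)Y_t$ is exponentially distributed for every $t$.\qed

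\begin{remark}\label{rem:reduction}
Let $c$ be a continuous function. By Lemma \ref{lem:merge} a), the event $\{\lambda_t\hX_t(x)>c(t)\text{ i.o.}\}$ is a.s.\ the same for all $x>0$, and it coincides a.s.\ with $\{Y_t>c(t)\text{ i.o.}\}$. As $\hX^*(1)$ is right-continuous, this event can be decided along rational times. By b), its probability is $0$ or $1$. The same is true with $<$ in place of $>$. It is thus enough to prove the two tests for $Y$. In the convergent case we may restrict to rational times, and in the divergent case we need only a positive probability.
\end{remark}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We start with a maximal inequality.

\begin{lemma}\label{lem:max}
There is an absolute constant $C$ such that, if $a\ge1$ and $0\le\tau(t)-\tau(s)\le1/a$, then
\[
\P\big(Y_u>a\text{ for some rational }u\in[s,t]\big)\le Ce^{-a}.
\]
\end{lemma}

\begin{proof}
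For $u\in[s,t]$, let $M_u:=\exp\big(a-1-\xi_{u,t}(a-1)\big)$. Then $\E[M_u]=1$. Since $1-p_{u,t}\le1/a$, Lemma \ref{lem:feller} gives
\[
\E[M_u^2]=\exp\big((a-1)(2-w_{u,t}(2))\big)\le e^2 .
\]
By the Paley--Zygmund inequality,
\[
\P\big(\xi_{u,t}(a-1)\le a\big)=\P(M_u\ge1/e)\ge c_0:=(1-1/e)^2e^{-2}.
\]
The event $\{\xi_{u,t}(a-1)\le a\}$ is independent of $(Y_{u'},u'\le u)$. Together with $\{Y_u>a\}$, it implies $Y_t\ge a-1$, by \eqref{eq:step}. Let $F\subset[s,t]$ be finite. Decomposing according to the first $u\in F$ with $Y_u>a$, we get
\[
c_0\,\P\Big(\max_{u\in F}Y_u>a\Big)\le\P(Y_t\ge a-1)=e^{1-a}.
\]
Now let $F$ increase to the set of rationals in $[s,t]$.
\end{proof}

Define $t_0:=0$, $a_n:=a(t_n)$ and $\tau(t_{n+1}):=\tau(t_n)+1/a_n$. Since $a$ is locally bounded, $t_n\to\infty$. The map $y\mapsto ye^{-y}$ decreases on $[1,\infty)$, so
\[
e^{-a_{n+1}}\le\int_{t_n}^{t_{n+1}}a(t)e^{-a(t)}\,\dd\tau(t)\le e^{-a_n}.
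\]
The integral in the theorem thus converges if and only if $\sum_ne^{-a_n}$ does. In that case, Lemma \ref{lem:max} on the intervals $[t_n,t_{n+1}]$ and the Borel--Cantelli lemma show that $Y_t\le a(t)$ for all large rational $t$, almost surely.

Assume now that $\sum_ne^{-a_n}=\infty$. Let $A_n:=\{Y_{t_n}>a_n\}$, so that $\P(A_n)=e^{-a_n}$. Fix $j<n$ and put $\Delta:=\tau(t_n)-\tau(t_j)$ and $\eta:=e^{-\Delta/2}$. Then $a_j\le a_n$ and $a_n\Delta\ge n-j$. By \eqref{eq:twopoint},
\[
\P(A_j\cap A_n)\le\exp\Big(-\frac{a_j+a_n}{1+\eta}\Big).
\]
If $\eta a_n\le1$, then $(a_j+a_n)/(1+\eta)\ge a_j+a_n-2$. If $\eta a_n>1$, then $\Delta<2\log a_n\le a_n$, so that $a_n^2\ge n-j$. In this second case,
\[
\frac{a_j+a_n}{1+\eta}-a_j\ge a_n\frac{1-\eta}{1+\eta}=a_n\tanh(\Delta/4)\ge\frac{\min(a_n\Delta,a_n)}{5}\ge\frac{\sqrt{n-j}}{5}.
\]
In both cases,
\[
\P(A_j\cap A_n)\le e^2\,\P(A_j)\P(A_n)+\P(A_j)\,e^{-\sqrt{n-j}/5}.
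\]
With $\Sigma_N:=\sum_{n\le N}\P(A_n)$, it follows that $\sum_{j,n\le N}\P(A_j\cap A_n)\le e^2\Sigma_N^2+O(\Sigma_N)$. Since $\Sigma_N\to\infty$, the Kochen--Stone lemma \cite{KS} yields
\[
\P\Big(\limsup_nA_n\Big)\ge\limsup_{N\to\infty}\frac{\Sigma_N^2}{\sum_{j,n\le N}\P(A_j\cap A_n)}\ge e^{-2}.
\]
Remark \ref{rem:reduction} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Both halves of the test rely on \eqref{eq:expmart} with a large parameter $r$. We first describe $w_{s,t}$ on $[1,\infty)$ by means of a conserved quantity. For $t\ge0$ and $R\ge1$, let
\[
H(t,R):=\int_{\lambda_t}^{R\lambda_t}\frac{\dd u}{|\Psi(u)|}=\int_1^R\frac{\dd r}{r\,|\phi(r\lambda_t)|},
\]
and let $k_t$ be the inverse function of $H(t,\cdot)$. Put
\[
R(t):=1/\eps(t),\qquad h(t):=H(t,R(t)),\qquad g(t):=D(t,R(t)).
\]

\begin{lemma}\label{lem:kernel}\leavevmode
\begin{itemize}
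\item[a)] The function $h$ is positive, continuous, strictly increasing and unbounded. The function $g$ is positive and non-decreasing.
\item[b)] Each $k_t$ is increasing and convex, with $k_t(0)=1$ and $k_t(h(t))=R(t)$. Moreover
\[
g(t)=\int_0^{h(t)}(k_t(y)-1)\,\dd y\qquad\text{and}\qquad w_{s,t}(R(s))=k_t(h(s))\quad\text{for }s\le t.
\]
\item[c)] One has $\mathcal{I}(\eps)\le\int_0^\infty\dd h(t)/g(t)\le\mathcal{I}(\eps)+2$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By \eqref{eq:monotone}, $H$ and $D$ are strictly increasing in both variables when $R>1$. It remains to check that $H(t,2)\to\infty$. If $\rho\in\{0,\infty\}$, then $|\phi(r\lambda_t)|$ decreases to $|b|=0$ for each $r\ge1$. If $0<\rho<\infty$, then $H(t,2)$ increases to $\int_\rho^{2\rho}\dd u/\Psi(u)$, which is infinite because $\Psi$ is smooth and vanishes at $\rho$.

b) The derivative $\partial_RH(t,R)=\lambda_t/|\Psi(R\lambda_t)|$ is non-increasing in $R$. So $H(t,\cdot)$ is concave and $k_t$ is convex. By \eqref{eq:D},
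\begin{equation}\label{eq:DH}
D(t,R)=\int_1^R(r-1)\,\partial_rH(t,r)\,\dd r ,
\end{equation}
and the substitution $y=H(t,r)$ gives the formula for $g$. Next, $t\mapsto\lambda_t$ and $t\mapsto w_{s,t}(R)\lambda_t=v_{t-s}(R\lambda_s)$ both solve $u'=-\Psi(u)$ in $I$. The integral of $1/|\Psi|$ between them is therefore constant in $t$. That is, $H(t,w_{s,t}(R))=H(s,R)$, which is the last claim.

c) The function $H$ is $C^1$, and $R$ is continuous and non-decreasing. Hence
\[
\dd h(t)=\partial_tH(t,R(t))\,\dd t+\partial_RH(t,R(t))\,\dd R(t).
\]
By \eqref{eq:ode}, $\partial_tH(t,R)=|1-\phi(\lambda_t)/\phi(R\lambda_t)|$, so the first term contributes $\mathcal{I}(\eps)$. By \eqref{eq:DH} and the concavity of $H(t,\cdot)$, we have $D(t,R)\ge\frac12(R-1)^2\,\partial_RH(t,R)$. The second term thus contributes at most $\int_2^\infty2(R-1)^{-2}\dd R=2$.
\end{proof}

For $t\ge0$, set
\[
U_t:=R(t)e^{-(R(t)-1)Y_t}.
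\]
Then $\E[U_t]=1$. By \eqref{eq:expmart} and Lemma \ref{lem:kernel} b), for $s\le t$,
\begin{equation}\label{eq:U}
\E[U_s\,|\,\mathcal{G}_t]=Ke^{-(K-1)Y_t},\qquad\text{where }K=k_t(h(s))\in[1,R(t)].
\end{equation}

\begin{lemma}\label{lem:lowconv}
If $\mathcal{I}(\eps)<\infty$, then almost surely $Y_t\ge\eps(t)$ for all large rational $t$.
\end{lemma}

\begin{proof}
The measure $m(\dd s):=\dd h(s)/g(s)$ is finite, by Lemma \ref{lem:kernel} c). Fix $T$ and define $T'$ by $h(T')=2h(T)$. Let $V:=\int_T^\infty U_s\,m(\dd s)$, so that $\E[V]=m([T,\infty))$.

Let $t\ge T'$. On the event $\{Y_t<\eps(t)\}$, the exponential factor in \eqref{eq:U} is at least $1/e$. Since $g$ and $k_t$ are non-decreasing, we have a.s.\ on this event
\[
\E[V\,|\,\mathcal{G}_t]\ge\frac1e\int_T^tk_t(h(s))\frac{\dd h(s)}{g(s)}\ge\frac{1}{e\,g(t)}\int_{h(t)/2}^{h(t)}(k_t(y)-1)\,\dd y\ge\frac1{2e}.
\]
Doob's maximal inequality for the reversed martingale $\E[V\,|\,\mathcal{G}_t]$ gives
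\[
\P\big(Y_t<\eps(t)\text{ for some rational }t\ge T'\big)\le2e\,m([T,\infty)).
\]
The right-hand side vanishes as $T\to\infty$.
\end{proof}

For the converse we use the second moment method. The occupation time is measured not with $m$ but with a slightly smaller measure, for which the convexity of $k_t$ controls all correlations.

\begin{lemma}\label{lem:lowdiv}
If $\mathcal{I}(\eps)=\infty$, then $\P(Y_t<\eps(t)\text{ i.o.})>0$.
\end{lemma}

\begin{proof}
We use $h$ as the time variable. For $y\ge y_0:=h(0)$, write $t(y):=h^{-1}(y)$ and set
\[
G(y):=g(t(y)),\qquad\mu(\dd y):=\frac{\dd y}{G(2y)},\qquad Z_y:=R(t(y))\,\mathbbm{1}_{\{Y_{t(y)}<\eps(t(y))\}}.
\]
By Lemma \ref{lem:kernel} c), $\int^\infty\dd y/G(y)=\infty$. So $M_N:=\mu([y_0,N])$ tends to infinity with $N$. For $0\le y\le z$ and $z\ge y_0$, let $J(y,z):=k_{t(z)}(y)-1$. By Lemma \ref{lem:kernel} b), $J(\cdot,z)$ is increasing and convex, it vanishes at $0$, and $\int_0^zJ(y,z)\,\dd y=G(z)$. We claim that
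\begin{equation}\label{eq:energy}
\iint_{y_0\le y\le z\le N}J(y,z)\,\mu(\dd y)\mu(\dd z)\le3M_N .
\end{equation}

Consider first the region $y\ge z/2$. There $G(2y)\ge G(z)$, so for fixed $z$,
\[
\int_{y_0\vee(z/2)}^zJ(y,z)\,\mu(\dd y)\le\frac1{G(z)}\int_0^zJ(y,z)\,\dd y=1 .
\]
Consider next the region $y<z/2$. Convexity and the bound $G(z)\ge\frac z2J(z/2,z)$ give
\[
J(y,z)\le\frac{2y}{z}J(z/2,z)\le\frac{4y\,G(z)}{z^2}.
\]
So, for fixed $y$,
\[
\int_{2y}^\infty J(y,z)\,\mu(\dd z)\le4y\int_{2y}^\infty\frac{\dd z}{z^2}=2 .
\]
Adding the contributions of the two regions proves \eqref{eq:energy}.

Now let $B_N:=\int_{y_0}^NZ_y\,\mu(\dd y)$. Since $Y_t$ is standard exponential and $R\ge2$, we have $1/2\le\E[Z_y]\le1$. In particular $\E[B_N]\ge M_N/2$. Moreover $Z_y\le eU_{t(y)}$. For $y\le z$, the variable $Z_z$ is $\mathcal{G}_{t(z)}$-measurable, and \eqref{eq:U} yields
\[
\E[Z_yZ_z]\le e\,k_{t(z)}(y)\,\E[Z_z]\le e\,(1+J(y,z)).
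\]
By \eqref{eq:energy}, $\E[B_N^2]\le eM_N^2+6eM_N$. The Paley--Zygmund inequality shows that $\P(B_N\ge M_N/4)\ge1/(112e)$ as soon as $M_N\ge1$. Hence $B_N\to\infty$ with positive probability. The function $y\mapsto Z_y$ is locally bounded, so on this event the set $\{t:Y_t<\eps(t)\}$ is unbounded.
\end{proof}

Theorem \ref{thm:lower} follows from Lemmas \ref{lem:lowconv} and \ref{lem:lowdiv} and Remark \ref{rem:reduction}.\qed

\end{document}
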